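\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bU{\mathbb{U}}
\newcommand\bF{\mathbb{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\rC{\mathrm{C}}
\newcommand\rM{\mathrm{M}}
\newcommand\trho{\widetilde{\rho}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\la{\langle}
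\newcommand\ra{\rangle}

\begin{document}

\title[Weighted $L_p$-solvability in non-smooth domains]
{A short proof of weighted $L_p$-solvability for the classical and time-fractional heat equations in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Seo proved that the classical and time-fractional heat equations are uniquely solvable in Sobolev spaces with superharmonic weights, on every open set that admits the Hardy inequality. We give a short proof of the whole theorem, including time-measurable coefficients, all real orders of smoothness, and nonzero initial data. We show that its hypothesis on the weight is self-dual. Solutions of every order then come from one application of the Hahn--Banach theorem, and no auxiliary boundary value problem has to be solved. The only maximal regularity result we quote is the classical one for $\partial_t-a^{ij}(t)D_{ij}$ in $\bR^d$. Its time-fractional version is deduced from it by convexity, with the same constant. Consequently, for zero initial data, the final estimate is uniform in the order of the time derivative.
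\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subsetneq\bR^d$ be a nonempty open set and put $\rho(x):=d(x,\partial\Omega)$. We study the zero Dirichlet problem for
\begin{equation}\label{eq}
\partial_t^\alpha u=\cL u+f\quad\text{in }(0,T]\times\Omega,\qquad \cL:=\sum_{i,j=1}^da^{ij}(t)D_{ij}.
\end{equation}
Here $0<\alpha\le1$, $\partial_t^\alpha$ is the Caputo derivative, and the coefficients are measurable and uniformly elliptic. Our one assumption on $\Omega$ is the Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega w^2\rho^{-2}\dd x\le \rC_0\int_\Omega|\nabla w|^2\dd x\qquad\text{for all }w\in C_c^\infty(\Omega).
\end{equation}
Under this assumption Seo \cite[Theorem 4.8]{Seo} solved \eqref{eq} in Sobolev spaces whose weights are built from $\rho$ and an arbitrary superharmonic Harnack function $\psi$. Suitable choices of $\psi$ cover convex domains, domains with an exterior cone or Reifenberg condition, and domains with thin complement \cite[Section 5]{Seo}. The purpose of this paper is to simplify the proof of that theorem.

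\subsection{Historical remarks}

The spaces $H^\gamma_{p,\theta}$ used below are due to Krylov \cite{Kr99} for the half-space and to Lototsky \cite{Lo} for general domains. In these spaces, localization reduces all higher order estimates to a weighted estimate of $u$ itself. This method was applied to $C^1$ domains by Kim and Krylov \cite{KK}, and to bounded domains satisfying \eqref{hardy} by Kim \cite{Kim}. Superharmonic weights were brought into the theory by Seo \cite{Seo23,SeoP,Seo}.

For $\alpha<1$ and time-measurable coefficients, the $L_p$-estimate in $\bR^d$ is a theorem of Dong and Kim \cite[Theorem 2.1]{DK}. Their proof raises the exponent step by step from $p=2$, using level set estimates and fractional embedding theorems; see \cite{DR} for a recent development of that method. Han, Kim and Park \cite{HKP} treated time-fractional equations in $C^1$ domains.

Much of the work in \cite{Seo} concerns existence. There $\Omega$ is exhausted by smooth domains, the equation with $\cL=\Delta$ is solved classically on each of them (by means of \cite{HKP} if $\alpha<1$), and a limit is taken with the help of the maximum principle. A density theorem for the solution space and the method of continuity lead to general $\cL$. Negative orders of smoothness need a further induction, based on decompositions $f=f^0+\sum_iD_if^i$. Initial data are handled by interpolation of the weighted spaces and an abstract trace theorem. The a priori estimates rely on \cite{DK} and on several weighted inequalities from \cite{SeoP}. The proof below uses none of these ingredients.

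\subsection{Main result and the idea of its proof}

The full statement is Theorem \ref{main}. As an example, let $\cL=\Delta$, $1<p<\infty$ and $-\frac1p<\mu<1-\frac1p$. Then \eqref{eq} with zero initial data has a unique solution satisfying
$$
\sum_{k=0}^2\big\|\psi^{-\mu}\rho^{k-2/p}D^ku\big\|_{L_p((0,T)\times\Omega)}\le N\big\|\psi^{-\mu}\rho^{2-2/p}f\big\|_{L_p((0,T)\times\Omega)}
$$
whenever the right-hand side is finite. Our proof rests on three observations.

\vspace{1mm}\noindent
\textbf{1) One quadratic form.}
The substitution $w=|\psi^{-\mu}u|^{p/2}$ turns the weighted energy of $u$ into a form $(APw,Qw)$. Both $Pw$ and $Qw$ are positive combinations of two vector fields whose sum is $2\nabla w$, and superharmonicity says that these two fields have a nonnegative inner product. All the weighted inequalities we need can be read off from this.

\vspace{1mm}\noindent
\textbf{2) Self-duality.}
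Replacing $(p,\mu)$ by $(\frac p{p-1},-\mu)$ only exchanges $P$ and $Q$. Hence the adjoint equation satisfies the hypotheses of the theorem whenever \eqref{eq} does. Its a priori estimate for test functions gives existence for \eqref{eq}, for every $\cL$ and every order of smoothness at once.

\vspace{1mm}\noindent
\textbf{3) Convexity in time.}
In the a priori estimates, $\partial_t^\alpha$ enters only through the chain rule inequality for convex functions. Applied to $|\cdot|^p$, it gives the energy estimate. Applied to a convex functional built from the equation with $\alpha=1$, it gives the estimate of Dong and Kim. A reader who prefers to quote that estimate, as \cite{Seo} does, can omit most of Appendix \ref{appB}.

\vspace{1mm}
We keep the scheme of \cite{Kr99,Kim,Seo} for a priori estimates, namely an energy estimate followed by localization. The substitution $|u|^{p/2}$ is standard in the theory of $L_p$-dissipativity \cite{CM}, and obtaining existence from an estimate for the adjoint is classical. The functional in 3) is the available storage of Willems \cite{Wi}. Two related works are \cite{KP}, where parabolic estimates are transferred between equations without changing the constant, and \cite{CR}, where specially constructed norms on frequency localized subspaces of $L_\infty$ are shown to obey a fractional differential inequality. We are not aware of an earlier appearance of 2), or of the deduction of the Dong--Kim estimate in 3).

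We quote two classical estimates in $\bR^d$, stated as \eqref{thermic} and \eqref{krylov}. Beyond these, only textbook analysis is used without proof.

\subsection{Notations}
\begin{itemize}
\item Functions are real-valued, $1<p<\infty$, $q:=p/(p-1)$, $0<\alpha\le1$ and $0<T<\infty$.
\item $a\lesssim b$ means $a\le Nb$. The constants $N$ are independent of $T$. They depend on $\alpha$ only where nonzero initial data are involved.
\item $\|\cdot\|_p$ is the $L_p$-norm in $x$, $(\cdot,\cdot)$ is the inner product of $L_2(\Omega;\bR^d)$, and $\la\cdot,\cdot\ra$ is the pairing of a distribution with a test function.
\item $\rM(\nu_1,\nu_2)$ is the set of symmetric $d\times d$ matrices with eigenvalues in $[\nu_1,\nu_2]$, and $A:D^2u:=\sum_{i,j}A^{ij}D_{ij}u$. We fix $0<\nu_1\le\nu_2<\infty$ and a measurable map $a=(a^{ij}):(0,T)\to\rM(\nu_1,\nu_2)$, so that $\cL u=a(t):D^2u$.
\item $H^\gamma_p$ and $B^\gamma_p=B^\gamma_{p,p}$ are the Bessel potential and Besov spaces on $\bR^d$, and $\bH^\gamma_p:=L_p(0,T;H^\gamma_p)$.
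\end{itemize}

\section{Preliminary}

\subsection{Fractional calculus}

Let $X$ be a Banach space. The operators
$$
I^\beta g(t):=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}g(s)\dd s\quad(\beta>0),\qquad I^0g:=g,
$$
are bounded on $L_p(0,T;X)$ and satisfy $I^\beta I^{\beta'}=I^{\beta+\beta'}$. For $u\in W^1_1(0,T;X)$ the Caputo derivative is $\partial_t^\alpha u:=I^{1-\alpha}u'$. If $g\in C_c^\infty((0,T);X)$, then $u=I^\alpha g$ is smooth on $[0,T]$, vanishes near $0$, and satisfies $\partial_t^\alpha u=g$.

For a convex function $\Phi$ on $X$, write $\Phi'(v;z):=\lim_{\epsilon\searrow0}\epsilon^{-1}(\Phi(v+\epsilon z)-\Phi(v))$. The next lemma is a form of a well-known inequality; see, \textit{e.g.}, \cite{Go,LL}.

\begin{lemma}\label{convex}
Let $\Phi:X\to[0,\infty)$ be convex and bounded on bounded sets, with $\Phi(0)=0$. If $g\in C_c^\infty((0,T);X)$ and $u=I^\alpha g$, then
$$
\int_0^T\Phi'\big(u(t);g(t)\big)\dd t\ge0.
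$$
Moreover, for every real-valued $g\in L_p(0,T)$ and $u=I^\alpha g$,
\begin{equation}\label{positive}
\int_0^T|u|^{p-2}u\,g\dd t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Phi$ is Lipschitz on bounded sets, so $E:=\Phi\circ u$ is Lipschitz. Extend $u$ and $E$ by zero to $t<0$. Fix $t$, and let $\ell\in X^*$ be a subgradient of $\Phi$ at $u(t)$. Then
$$
E(t)-E(t-s)\le\ell\big(u(t)-u(t-s)\big)\qquad\text{for }s>0.
$$
If $\alpha=1$, divide by $s$ and let $s\to0$. If $\alpha<1$, use the formula
$$
\partial_t^\alpha E(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{E(t)-E(t-s)}{s^{1+\alpha}}\dd s,
$$
which is an integration by parts and holds for $u$ as well. In both cases $\partial_t^\alpha E(t)\le\ell(g(t))\le\Phi'(u(t);g(t))$ for a.e.\ $t$. The first claim follows, since $\int_0^T\partial_t^\alpha E\dd t=I^{1-\alpha}E(T)\ge0$. For \eqref{positive}, take $\Phi=|\cdot|^p$ and approximate $g$ in $L_p$.
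\end{proof}

\subsection{Superharmonic function}

Following \cite{Seo}, we call a positive $h\in C^\infty(\Omega)$ a \emph{regular Harnack function} if $|D^kh|\le C^{(k)}\rho^{-k}h$ for all $k$, and we write $\rC_2(h):=(C^{(k)})_k$. By the chain rule, real powers of $h$ have the same property.

Throughout the paper $\psi$ is a \emph{superharmonic Harnack function with regularization $\Psi$}. That is, $\Delta\psi\le0$ in the sense of distributions, $\Psi$ is a regular Harnack function, and
$$
\rC_3^{-1}\Psi\le\psi\le\rC_3\Psi\quad\text{a.e.\ in }\Omega.
$$
In particular, $\psi$ and $1/\psi$ are locally bounded.

Let $\cW$ be the space of bounded functions in $W^1_2(\Omega)$ with compact support in $\Omega$. By mollification, \eqref{hardy} extends to $\cW$. We use superharmonicity only through the following classical logarithmic estimate.

\begin{lemma}\label{log}
We have $b:=\nabla\psi/\psi\in L_{2,\mathrm{loc}}(\Omega)$, and
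\begin{equation}\label{acute}
(wb,\,2\nabla w-wb)\ge0\qquad\text{for all }w\in\cW.
\end{equation}
In particular, $\|wb\|_2\le2\|\nabla w\|_2$.
\end{lemma}

\begin{proof}
Near $\operatorname{supp}w$, the mollifications $\psi_\epsilon$ are smooth, positive and superharmonic. With $b_\epsilon:=\nabla\psi_\epsilon/\psi_\epsilon$,
$$
0\le\int_\Omega\nabla\psi_\epsilon\cdot\nabla(w^2/\psi_\epsilon)\dd x=(wb_\epsilon,\,2\nabla w-wb_\epsilon).
$$
Thus $\|wb_\epsilon\|_2\le2\|\nabla w\|_2$. Taking cut-off functions for $w$ shows that $\nabla\psi\in L_{2,\mathrm{loc}}$. Hence $b_\epsilon\to b$ in $L_{2,\mathrm{loc}}$, and \eqref{acute} follows.
\end{proof}

\subsection{Weighted function spaces}

Let $\trho\in C^\infty(\Omega)$ be a regularized distance, so that $\trho$ is comparable to $\rho$ and $|D^k\trho|\le N(d,k)\rho^{1-k}$ \cite[Chapter VI]{St}. Fix a nonnegative $\zeta\in C_c^\infty(0,\infty)$, supported in $[\ee^{-1},\ee]$, with $\sum_{n\in\bZ}\zeta(\ee^n\,\cdot)=1$. Put
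$$
\zeta_n:=\zeta(\ee^{-n}\trho),\qquad\eta_n:=\zeta_{n-1}+\zeta_n+\zeta_{n+1}.
$$
Then $\sum_n\zeta_n=1$ in $\Omega$ and $\eta_n\zeta_n=\zeta_n$. Products with these functions are extended by zero to $\bR^d$.

\begin{defn}
Let $h$ be a regular Harnack function, $\chi_n:=\zeta_n/h$, and $\gamma,\theta\in\bR$. For $X=H$ or $B$, the space $hX^\gamma_{p,\theta}$ consists of the distributions $f$ on $\Omega$ with
$$
\|f\|^p_{hX^\gamma_{p,\theta}}:=\sum_{n\in\bZ}\ee^{n\theta}\big\|(\chi_nf)(\ee^n\cdot)\big\|^p_{X^\gamma_p}<\infty.
$$
We also put $h\bH^\gamma_{p,\theta}:=L_p(0,T;hH^\gamma_{p,\theta})$.
\end{defn}

These are the spaces of \cite{Seo}, with $\Omega$ and $T$ dropped from the notation. They decrease as $\gamma$ increases, and $\|f\|^p_{hH^0_{p,\theta}}$ is comparable to $\int_\Omega|f/h|^p\rho^{\theta-d}\dd x$. The other properties we need are standard \cite{Kr99,Lo}, and we include their short proofs.

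Let $\cS$ be the linear span of the functions $g(t)\phi(x)$ with $g\in L_\infty(0,T)$ and $\phi\in C_c^\infty(\Omega)$. For $v\in\cS$ we use the time-reversed pairing
$$
[f,v]:=\int_0^T\la f(t),v(T-t)\ra\dd t.
$$

\begin{lemma}\label{spaces}\leavevmode
\begin{enumerate}
\item For every multi-index $\beta$, and for $\xi_n=\zeta_n$ or $\xi_n=\eta_n$,
\begin{align}
\sum_n\ee^{n\theta}\big\|\ee^{n|\beta|}(fD^\beta\chi_n)(\ee^n\cdot)\big\|^p_{H^\gamma_p}&\lesssim\|f\|^p_{hH^\gamma_{p,\theta}},\label{cut}\\
\Big\|h\sum_n\xi_nf_n(\ee^{-n}\cdot)\Big\|^p_{hH^\gamma_{p,\theta}}&\lesssim\sum_n\ee^{n\theta}\|f_n\|^p_{H^\gamma_p}.\label{glue}
\end{align}
\item $D_i:hH^{\gamma+1}_{p,\theta}\to hH^\gamma_{p,\theta+p}$ is bounded, and $C_c^\infty(\Omega)$ is dense in $hH^\gamma_{p,\theta}$.
\item Let $\theta/p+\theta'/q=d$. For $v\in\cS$ we have $|[f,v]|\lesssim\|f\|_{h\bH^{-\gamma}_{p,\theta}}\|v\|_{h^{-1}\bH^\gamma_{q,\theta'}}$. Conversely, suppose that a linear functional $\ell$ on a subspace of $\cS$ satisfies $|\ell(v)|\le M\|v\|_{h^{-1}\bH^\gamma_{q,\theta'}}$. Then $\ell=[f,\cdot\,]$ for some $f$ with $\|f\|_{h\bH^{-\gamma}_{p,\theta}}\lesssim M$.
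\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write
$$
\ee^{n|\beta|}fD^\beta\chi_n=\sum_{|j-n|\le3}\big(\ee^{n|\beta|}hD^\beta\chi_n\big)\chi_jf,\qquad
\chi_jh\sum_n\xi_nf_n(\ee^{-n}\cdot)=\sum_{|n-j|\le3}\zeta_j\xi_nf_n(\ee^{-n}\cdot).
$$
For each $k\ge0$, the $k$th derivatives of the factors $\ee^{n|\beta|}hD^\beta\chi_n$ and $\zeta_j\xi_n$ are $O(\ee^{-nk})$. After rescaling, these factors are therefore uniformly bounded multipliers on $H^\gamma_p$. Dilations by $\ee^{i}$, $|i|\le3$, are also bounded on $H^\gamma_p$. Both estimates follow.

(2) The first claim follows from $\chi_nD_if=D_i(\chi_nf)-fD_i\chi_n$ and \eqref{cut}. For the second, note that $f=h\sum_n\eta_nf_n(\ee^{-n}\cdot)$ with $f_n:=(\chi_nf)(\ee^n\cdot)$. Approximate $(f_n)$ by finite sequences in $C_c^\infty(\bR^d)$ and use \eqref{glue}.

(3) For the inequality, apply H\"older's inequality to
$$
\la f,\phi\ra=\sum_{|j-n|\le1}\ee^{nd}\big\la(\chi_nf)(\ee^n\cdot),(\zeta_jh\phi)(\ee^n\cdot)\big\ra.
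$$
For the converse, put $v_n(t,x):=(\zeta_nhv)(t,\ee^nx)$. The map $v\mapsto(v_n)$ is an isometry into a weighted $\ell_q$-sum of copies of $\bH^\gamma_q$, and the dual of $\bH^\gamma_q$ is $\bH^{-\gamma}_p$. By the Hahn--Banach theorem, $\ell(v)=\sum_n\ee^{nd}[f_n,v_n]$ with $\sum_n\ee^{n\theta}\|f_n\|^p_{\bH^{-\gamma}_p}\le M^p$. Take $f:=h\sum_n\zeta_nf_n(\cdot,\ee^{-n}\cdot)$ and use \eqref{glue}.
\end{proof}

For $u$ and $g$ in spaces of the form $h\bH^\gamma_{p,\theta}$, the notation $u=I^\alpha g$ means that $\la u,\phi\ra=I^\alpha\la g,\phi\ra$ a.e.\ on $(0,T)$ for each $\phi\in C_c^\infty(\Omega)$.

\section{Key estimates for the heat equation}

The admissible powers of $\psi$ are described as in \cite[Definition 3.1]{Seo}.

\begin{defn}
For $0<\delta\le1$, we write $\mu\in\cI(\psi,p,\delta)$ if $-\frac1p<\mu<\frac1q$ and, for some constant $\rC_4>0$,
\begin{equation}\label{hyp}
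\int_{\{u\ne0\}}|u|^{p-2}|\nabla u|^2\psi^{-\mu p}\dd x\le\rC_4\int_\Omega(-A:D^2u)|u|^{p-2}u\,\psi^{-\mu p}\dd x
\end{equation}
whenever $u\in C_c^\infty(\Omega)$ and $A\in\rM(\delta,1)$.
\end{defn}

\begin{prop}\label{key}
Let $-\frac1p<\mu<\frac1q$ and $m:=\min\{\frac1p,\frac1q,\frac1p+\mu,\frac1q-\mu\}$.
\begin{enumerate}
\item $\mu\in\cI(\psi,p,1)$, with constant $m^{-2}$.
\item If $\mu\in\cI(\psi,p,\delta)$ and \eqref{hardy} holds, then for $u\in C_c^\infty(\Omega)$ and $A\in\rM(\delta,1)$,
\begin{equation}\label{coercive}
\int_\Omega|u|^p\psi^{-\mu p}\rho^{-2}\dd x\le\frac{\rC_0\rC_4}{4m^2}\int_\Omega(-A:D^2u)|u|^{p-2}u\,\psi^{-\mu p}\dd x.
\end{equation}
\item If $\mu\in\cI(\psi,p,\delta)$, then $-\mu\in\cI(\psi,q,\delta)$, with constant $m^{-2}\rC_4$.
\end{enumerate}
\end{prop}

For the proof we introduce two linear operators on $\cW$,
$$
Pw:=\tfrac2p\nabla w+\mu wb,\qquad Qw:=\tfrac2q\nabla w-\mu wb.
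$$
They are exchanged when $(p,\mu)$ is replaced by $(q,-\mu)$. The next lemma expresses \eqref{hyp} in terms of them. For a general treatment of the integration by parts when $p<2$, see \cite{MS}.

\begin{lemma}\label{subst}\leavevmode
\begin{enumerate}
\item If $u\in C_c^\infty(\Omega)$, then $w:=|\psi^{-\mu}u|^{p/2}\in\cW$, and the two integrals in \eqref{hyp} equal $\|Pw\|_2^2$ and $(APw,Qw)$, respectively.
\item These functions $w$ are dense in $\{w\in\cW:w\ge0\}$ for the norm $\|\nabla w\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\in\bR$ and $z\in\cW$ we have $\nabla(\psi^\sigma z)=\psi^\sigma(\nabla z+\sigma zb)$. By Lemma \ref{log}, multiplication by $\psi^\sigma$ therefore preserves $\cW$, and it is continuous for the norm $\|\nabla z\|_2$ on functions supported in a fixed compact set.

(1) Let $G_\epsilon(s):=(s^2+\epsilon)^{(p-2)/2}s$ for $0<\epsilon<1$. Then $G_\epsilon'\ge0$, and
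$$
\int_\Omega G_\epsilon'(u)|\nabla u|^2\dd x=-\int_\Omega G_\epsilon(u)\Delta u\dd x
$$
is bounded in $\epsilon$. By Fatou's lemma, $|u|^{p-2}|\nabla u|^2$ is integrable on $\{u\ne0\}$. Hence the Lipschitz functions $(|u|^{p/2}-\epsilon)_+$ converge to $|u|^{p/2}$ in $W^1_2$. So $w\in\cW$, and the product rule gives
$$
Pw=\psi^{-\mu p/2}|u|^{p/2-2}u\,\nabla u\,1_{\{u\ne0\}}.
$$
This identifies the first integral. The second one equals
$$
\lim_{\epsilon\to0}\int_\Omega A\nabla u\cdot\nabla\big(G_\epsilon(u)\psi^{-\mu p}\big)\dd x=\big(APw,\,(p-1)Pw-\mu p\,wb\big)=(APw,Qw).
$$
Dominated convergence applies because $\nabla u=0$ a.e.\ on $\{u=0\}$, while $G_\epsilon'(u)$ is at most $|u|^{p-2}$ if $p<2$ and is uniformly bounded if $p\ge2$.

(2) By the first paragraph and mollification, it suffices to approximate $w=\psi^{-\mu p/2}z$ with $0\le z\in C_c^\infty(\Omega)$. Choose a smooth $\vartheta\ge0$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Then $u_\epsilon:=\vartheta(z/\epsilon)^2z^{2/p}\in C_c^\infty(\Omega)$ and $|u_\epsilon|^{p/2}=\vartheta(z/\epsilon)^pz$. The gradient of this function is bounded by $N|\nabla z|$. It tends to $\nabla z$ pointwise, since $\nabla z=0$ on $\{z=0\}$.
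\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $w\in\cW$ put $Y:=wb$ and $Z:=2\nabla w-wb$. Then $(Y,Z)\ge0$ by \eqref{acute}, and
$$
Y+Z=2\nabla w,\qquad Pw=\tfrac1pZ+\big(\tfrac1p+\mu\big)Y,\qquad Qw=\tfrac1qZ+\big(\tfrac1q-\mu\big)Y.
$$
All four coefficients lie in $[m,1]$. Expanding the inner products, we see that
\begin{equation}\label{three}
\|Pw\|_2^2,\quad\|Qw\|_2^2,\quad(Pw,Qw)\quad\text{all lie between}\quad4m^2\|\nabla w\|_2^2\quad\text{and}\quad4\|\nabla w\|_2^2.
\end{equation}
By Lemma \ref{subst}, and since $P$ and $Q$ are bounded by \eqref{three}, inequality \eqref{hyp} holds for all $u\in C_c^\infty(\Omega)$ if and only if
\begin{equation}\label{form}
\|Pw\|_2^2\le\rC_4(APw,Qw)\qquad\text{for all }0\le w\in\cW.
\end{equation}
Now (1) is immediate from \eqref{three}. For (2), combine \eqref{form} with
$$
\|w/\rho\|_2^2\le\rC_0\|\nabla w\|_2^2\le\frac{\rC_0}{4m^2}\|Pw\|_2^2,\qquad w=|\psi^{-\mu}u|^{p/2}.
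$$
For (3), use \eqref{three}, \eqref{form} and the symmetry of $A$:
$$
\|Qw\|_2^2\le m^{-2}\|Pw\|_2^2\le m^{-2}\rC_4(AQw,Pw).
$$
This is \eqref{form} for the pair $(q,-\mu)$.
\end{proof}

\begin{remark}
The two criteria for $\delta<1$ in \cite[Proposition 3.2]{Seo} are not needed below, but they also follow from \eqref{form}. First, if $A:D^2\psi\le0$ for all $A\in\rM(\delta,1)$, the proof of Lemma \ref{log} gives $(AY,Z)\ge0$. Then $(APw,Qw)\ge4m^2\delta\|\nabla w\|_2^2$, so every $\mu\in(-\frac1p,\frac1q)$ is admissible. For general $\psi$, put $\lambda:=1+\mu p$, $\lambda':=1-\mu q$ and $S:=Z+\frac{\lambda+\lambda'}2Y$. Since $(Y,Z)\ge0$, we have $p\|Pw\|_2\le2\|S\|_2$ and
$$
pq\,(APw,Qw)=(AS,S)-\Big(\frac{\lambda-\lambda'}2\Big)^2(AY,Y)\ge\Big(\delta-\Big(\frac{\lambda-\lambda'}{\lambda+\lambda'}\Big)^2\Big)\|S\|_2^2.
$$
So $\mu$ is admissible if $pq|\mu|<\sqrt\delta\,(2+(p-q)\mu)$, which is the interval found in \cite{Seo}.
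\end{remark}

From now on we abbreviate
$$
\bU^\gamma:=\Psi^\mu\bH^\gamma_{p,d-2},\qquad\bF^\gamma:=\Psi^\mu\bH^\gamma_{p,d+2p-2}.
$$
By Lemma \ref{spaces}.(2), $\cL:\bU^{\gamma+2}\to\bF^\gamma$ is bounded.

\begin{thm}\label{energy}
Assume \eqref{hardy} and $\mu\in\cI(\psi,p,\nu_1/\nu_2)$. If $u\in\bU^2$, $f\in\bF^0$ and $u=I^\alpha(\cL u+f)$, then $\|u\|_{\bU^0}\lesssim\|f\|_{\bF^0}$.
\end{thm}

\begin{proof}
Let $\mathrm{d}\omega:=\psi^{-\mu p}\rho^{-2}\dd x$. The norm of $v$ in $\Psi^\mu H^2_{p,d-2}$ controls the norms of $v$ and $\rho^2D^2v$ in $L_p(\mathrm{d}\omega)$. Hence both sides of \eqref{coercive} are continuous on that space. By density, \eqref{coercive} holds for $u(t)$ and $A=a(t)/\nu_2$, for a.e.\ $t$.

Put $g:=\cL u+f\in\bF^0$. By Fubini's theorem, $u(\cdot,x)=I^\alpha g(\cdot,x)$ for a.e.\ $x$. Using \eqref{coercive}, then \eqref{positive}, and then H\"older's inequality, we obtain
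\begin{align*}
\|u\|_{\bU^0}^p&\lesssim\int_0^T\!\!\int_\Omega\rho^2(f-g)|u|^{p-2}u\dd\omega\dd t\\
&\le\int_0^T\!\!\int_\Omega\rho^2f\,|u|^{p-2}u\dd\omega\dd t\lesssim\|f\|_{\bF^0}\|u\|_{\bU^0}^{p-1}.\qedhere
\end{align*}
\end{proof}

\section{Solvability of the heat equation}

\subsection{Solution spaces}

\begin{defn}\label{sol}\leavevmode
\begin{enumerate}
\item We write $u\in\Psi^\mu\mathring{\cH}^{\alpha,\gamma+2}_{p,d-2}$ if $u\in\bU^{\gamma+2}$ and $u=I^\alpha g$ for some $g\in\bF^\gamma$. Then $\partial_t^\alpha u:=g$, and the norm of $u$ is $\|u\|_{\bU^{\gamma+2}}+\|g\|_{\bF^\gamma}$.
\item Let $\alpha>1/p$ and $\mathbb{B}^\gamma:=\Psi^\mu B^{\gamma+2-2/(p\alpha)}_{p,d+2/\alpha-2}$. We write $u\in\Psi^\mu\cH^{\alpha,\gamma+2}_{p,d-2}$ if $u\in\bU^{\gamma+2}$ and there are $u_0\in\mathbb{B}^\gamma$ and $g\in\bF^\gamma$ such that
\begin{equation}\label{everyt}
\la u(t),\phi\ra=\la u_0,\phi\ra+I^\alpha\la g,\phi\ra(t)\qquad\text{for all }t\in(0,T],\ \phi\in C_c^\infty(\Omega).
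\end{equation}
Then $u(0):=u_0$, $\partial_t^\alpha u:=g$, and the norm of $u$ is $\|u\|_{\bU^{\gamma+2}}+\|u_0\|_{\mathbb{B}^\gamma}+\|g\|_{\bF^\gamma}$.
\end{enumerate}
\end{defn}

\begin{remark}\label{same}
These are the solution spaces of \cite[Definition 4.1]{Seo}. There the relation between $u$ and $g$ in (1) is written as
$$
\int_0^TI^{1-\alpha}\la u,\phi\ra\,\eta'\dd t=-\int_0^T\la g,\phi\ra\,\eta\dd t\qquad\text{for all }\eta\in C_c^\infty([0,T)).
$$
This says that $I^{1-\alpha}\la u,\phi\ra=I^1\la g,\phi\ra$, which is equivalent to $u=I^\alpha g$ because $I^{1-\alpha}$ is injective. In (2), H\"older's inequality and $\alpha>1/p$ show that $I^\alpha g(t)$ exists for every $t$ and tends to $0$ as $t\to0$. Thus $u$ determines $u_0$ and $g$. Also, if \eqref{everyt} is known only for a.e.\ $t$, then it holds for all $t$ after $u$ is modified on a null set of times.
\end{remark}

\subsection{Solvability of parabolic equations}

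\begin{thm}[{\cite[Theorem 4.8]{Seo}}]\label{main}
Assume \eqref{hardy}, and let $\psi$ be a superharmonic Harnack function with regularization $\Psi$. Let $1<p<\infty$, $\mu\in\cI(\psi,p,\nu_1/\nu_2)$ and $\gamma\in\bR$.
\begin{enumerate}
\item For each $f\in\bF^\gamma$, exactly one $u\in\Psi^\mu\mathring{\cH}^{\alpha,\gamma+2}_{p,d-2}$ solves \eqref{eq}. It satisfies
$$
\|u\|_{\bU^{\gamma+2}}+\|\partial_t^\alpha u\|_{\bF^\gamma}\le N\|f\|_{\bF^\gamma},
$$
where $N=N(d,p,\gamma,\mu,\nu_1,\nu_2,\rC_0,\rC_2(\Psi),\rC_3,\rC_4)$.
\item Let $\alpha>1/p$. For each $u_0\in\mathbb{B}^\gamma$ and $f\in\bF^\gamma$, exactly one $u\in\Psi^\mu\cH^{\alpha,\gamma+2}_{p,d-2}$ solves \eqref{eq} with $u(0)=u_0$. It satisfies
$$
\|u\|_{\bU^{\gamma+2}}+\|\partial_t^\alpha u\|_{\bF^\gamma}\le N\big(\|u_0\|_{\mathbb{B}^\gamma}+\|f\|_{\bF^\gamma}\big),
$$
where $N$ depends only on $\alpha$ and the parameters listed in (1).
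\end{enumerate}
\end{thm}

\begin{remark}
For $\cL=\Delta$, Proposition \ref{key}.(1) shows that every $\mu\in(-\frac1p,1-\frac1p)$ is allowed. In \cite{Seo} the constant in (1) may also depend on $\alpha$. The dependence on the ellipticity constants is not displayed in the statement there, but it enters through \cite[Lemma 4.11]{Seo}, and replacing $\cL$ by $\epsilon\cL$ shows that it is necessary.
\end{remark}

We need one more lemma. It is Krylov's localization argument \cite{Kr99}, as in \cite[Lemma 4.11]{Seo}, and it holds for every $\mu\in\bR$ without \eqref{hardy}.

\begin{lemma}[Higher order estimates]\label{reg}
Let $s,\gamma\in\bR$, $u\in\bU^s$, $f\in\bF^\gamma$ and $u=I^\alpha(\cL u+f)$. Then $u\in\bU^{\gamma+2}$ and
$$
\|u\|_{\bU^{\gamma+2}}\lesssim\|u\|_{\bU^s}+\|f\|_{\bF^\gamma}.
$$
\end{lemma}

\begin{proof}
It suffices to treat $s=\gamma+1$. Indeed, for general $s$ we choose an integer $j\ge0$ with $\gamma-j+1\le s$ and apply that case to $\gamma-j,\dots,\gamma$ in turn.

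Let $\chi_n=\zeta_n\Psi^{-\mu}$ and $u_n(t,x):=(\chi_nu)(t,\ee^nx)$. By the product rule, $\ee^{2n}u_n=I^\alpha(\cL u_n+f_n)$ in $(0,T)\times\bR^d$, where
$$
f_n(t,\cdot):=\ee^{2n}(\chi_nf+u\cL\chi_n)(t,\ee^n\cdot)-2\sum_{i,j}a^{ij}(t)D_j\big[\ee^n(uD_i\chi_n)(t,\ee^n\cdot)\big].
$$
The whole-space estimate, Proposition \ref{whole}, and then \eqref{cut} give
$$
\sum_n\ee^{n(d-2)}\|u_n\|^p_{\bH^{\gamma+2}_p}\lesssim\sum_n\ee^{n(d-2)}\big(\|u_n\|^p_{\bH^\gamma_p}+\|f_n\|^p_{\bH^\gamma_p}\big)\lesssim\|u\|^p_{\bU^{\gamma+1}}+\|f\|^p_{\bF^\gamma}.
$$
The left-hand side is $\|u\|^p_{\bU^{\gamma+2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) \textbf{Uniqueness.} A solution with $f=0$ belongs to $\bU^2$ by Lemma \ref{reg}, so it vanishes by Theorem \ref{energy}.

\textbf{Existence and estimate.} Put $k:=|\gamma|$ and
$$
\bU_*^s:=\Psi^{-\mu}\bH^s_{q,d-2},\qquad\bF_*^s:=\Psi^{-\mu}\bH^s_{q,d+2q-2},\qquad\cL_*v:=a(T-t):D^2v.
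$$
Lemma \ref{spaces}.(3) pairs $\bU_*^s$ with $\bF^{-s}$, and $\bF_*^s$ with $\bU^{-s}$. Let $\cT$ be the linear span of the functions $(I^\alpha g)(t)\phi(x)$ with $g\in C_c^\infty(0,T)$ and $\phi\in C_c^\infty(\Omega)$. For $v\in\cT$, both $v$ and $\partial_t^\alpha v-\cL_*v$ belong to $\cS$.

By Proposition \ref{key}.(3), we may apply Lemma \ref{reg} and Theorem \ref{energy} with $(q,-\mu,\cL_*)$ in place of $(p,\mu,\cL)$. For $v\in\cT$ this gives
$$
\|v\|_{\bU_*^{k+2}}\lesssim\|v\|_{\bU_*^0}+\|\partial_t^\alpha v-\cL_*v\|_{\bF_*^k}\lesssim\|\partial_t^\alpha v-\cL_*v\|_{\bF_*^k},
$$
and hence
$$
|[f,v]|\lesssim\|f\|_{\bF^{-k-2}}\|v\|_{\bU_*^{k+2}}\lesssim\|f\|_{\bF^\gamma}\|\partial_t^\alpha v-\cL_*v\|_{\bF_*^k}.
$$
Thus $\partial_t^\alpha v-\cL_*v\mapsto[f,v]$ is a well-defined bounded linear functional on a subspace of $\cS$. Lemma \ref{spaces}.(3) provides $u\in\bU^{-k}$ such that
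$$
\|u\|_{\bU^{-k}}\lesssim\|f\|_{\bF^\gamma}\qquad\text{and}\qquad[u,\partial_t^\alpha v-\cL_*v]=[f,v]\quad\text{for all }v\in\cT.
$$
Take $v=(I^\alpha g)\phi$. We have $[u,\cL_*v]=[\cL u,v]$, and $I^\alpha$ is symmetric for $[\cdot,\cdot]$ because it is a convolution. Therefore
$$
[u,g\phi]=[\cL u+f,(I^\alpha g)\phi]=[I^\alpha(\cL u+f),g\phi].
$$
As $g$ and $\phi$ are arbitrary, $u=I^\alpha(\cL u+f)$. Lemma \ref{reg} now yields $\|u\|_{\bU^{\gamma+2}}\lesssim\|f\|_{\bF^\gamma}$, and the bound for $\partial_t^\alpha u=\cL u+f$ follows.

(2) Lemma \ref{ext} gives $v=u_0+I^\alpha g$ with $\|v\|_{\bU^{\gamma+2}}+\|g\|_{\bF^\gamma}\lesssim\|u_0\|_{\mathbb{B}^\gamma}$. Let $w$ be the solution from (1) with $f+\cL v-g$ in place of $f$. Then $u:=v+w$ satisfies $u=u_0+I^\alpha(\cL u+f)$ and the stated estimate. By Remark \ref{same}, it has a version satisfying \eqref{everyt}. Two solutions agree for a.e.\ $t$ by (1), and then for every $t$ by \eqref{everyt}.
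\end{proof}

\appendix

\section{Extension of initial data}

Let $\Lambda:=1-\Delta$ on $\bR^d$. We use one half of the semigroup description of Besov spaces \cite[Sections 1.14.5 and 2.4.2]{Tr}: for $0<\sigma<1$ and $\gamma\in\bR$,
\begin{equation}\label{thermic}
\int_0^\infty\big\|\tau^\sigma\Lambda\ee^{-\tau\Lambda}y\big\|^p_{H^\gamma_p}\frac{\mathrm{d}\tau}\tau\le N(d,p,\gamma,\sigma)\|y\|^p_{B^{\gamma+2-2\sigma}_p}.
\end{equation}
The construction below is the usual one for $\alpha=1$, composed with the change of time $\tau=t^\alpha$.

\begin{lemma}\label{ext}
Let $\alpha>1/p$ and $u_0\in\mathbb{B}^\gamma$. There are $v\in\bU^{\gamma+2}$ and $g\in\bF^\gamma$ with $v=u_0+I^\alpha g$ and $\|v\|_{\bU^{\gamma+2}}+\|g\|_{\bF^\gamma}\lesssim\|u_0\|_{\mathbb{B}^\gamma}$.
\end{lemma}

\begin{proof}
Let $y_n:=(\zeta_n\Psi^{-\mu}u_0)(\ee^n\cdot)$ and $v_n(t):=\ee^{-t^\alpha\Lambda}y_n$. By \eqref{thermic} with $\sigma=1/(p\alpha)$,
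$$
\|v_n\|_{L_p(0,\infty;H^{\gamma+2}_p)}=\|\Lambda v_n\|_{L_p(0,\infty;H^\gamma_p)}\lesssim\|y_n\|_{B_p^{\gamma+2-2/(p\alpha)}}.
$$
Since $\alpha>1/p$, the derivative $v_n'=-\alpha t^{\alpha-1}\Lambda v_n$ is integrable near $0$ with values in $H^\gamma_p$. Hence $v_n=y_n+I^\alpha g_n$, where $g_n:=I^{1-\alpha}v_n'$. If $\alpha=1$, then $g_n=-\Lambda v_n$. If $\alpha<1$, then
$$
g_n(t)=-\frac\alpha{\Gamma(1-\alpha)}\int_0^1(1-r)^{-\alpha}r^{\alpha-1}\Lambda v_n(rt)\dd r,
$$
and Minkowski's inequality applies because $\int_0^1(1-r)^{-\alpha}r^{\alpha-1-1/p}\dd r<\infty$. In both cases $\|g_n\|_{L_p(0,\infty;H^\gamma_p)}\lesssim\|\Lambda v_n\|_{L_p(0,\infty;H^\gamma_p)}$. Now define the locally finite sums
\begin{align*}
v(t,x)&:=\Psi(x)^\mu\sum_n\eta_n(x)\,v_n(\ee^{-2n/\alpha}t,\ee^{-n}x),\\
g(t,x)&:=\Psi(x)^\mu\sum_n\ee^{-2n}\eta_n(x)\,g_n(\ee^{-2n/\alpha}t,\ee^{-n}x).
\end{align*}
By scaling, $v=u_0+I^\alpha g$. By \eqref{glue},
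$$
\|v\|^p_{\bU^{\gamma+2}}+\|g\|^p_{\bF^\gamma}\lesssim\sum_n\ee^{n(d-2+2/\alpha)}\|y_n\|^p_{B_p^{\gamma+2-2/(p\alpha)}}=\|u_0\|^p_{\mathbb{B}^\gamma},
$$
as required.
\end{proof}

\section{The fractional heat equation in the whole space}\label{appB}

Let $X:=W^2_p(\bR^d)$. By a \emph{path} we mean a triple $(R,A,V)$, where $0<R<\infty$, $A:(0,R)\to\rM(\nu_1,\nu_2)$ is measurable, and $V\in L_p(0,R;X)\cap W^1_p(0,R;L_p(\bR^d))$. The classical parabolic estimate \cite[Theorem 1.2]{Kr01} (see also \cite[Theorem 3.1]{KP}) provides $K=K(d,p,\nu_1,\nu_2)$ such that every path with $V(0)=0$ satisfies
\begin{equation}\label{krylov}
\int_0^R\|D^2V\|_p^p\dd\tau\le K^p\int_0^R\|\partial_\tau V-A:D^2V\|_p^p\dd\tau.
\end{equation}
We deduce from it the a priori estimate of \cite[Theorem 2.1]{DK}, in the form used in Lemma \ref{reg}.

\begin{prop}\label{whole}
Let $\kappa>0$, $\gamma\in\bR$ and $u,f\in\bH^\gamma_p$, and suppose that $\kappa u=I^\alpha(\cL u+f)$. Then $\|D^2u\|_{\bH^\gamma_p}\le K\|f\|_{\bH^\gamma_p}$. In particular, $u\in\bH^{\gamma+2}_p$ and
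$$
\|u\|_{\bH^{\gamma+2}_p}\le N(d,p,\nu_1,\nu_2)\big(\|u\|_{\bH^\gamma_p}+\|f\|_{\bH^\gamma_p}\big).
$$
\end{prop}

\begin{proof}
\textbf{Step 1.} For $v\in X$ define
$$
\Phi(v):=\sup\int_0^R\Big(\|D^2V\|_p^p-K^p\|\partial_\tau V-A:D^2V\|_p^p\Big)\dd\tau,
$$
where the supremum is over all paths with $V(0)=v$. Letting $R\to0$ shows that $\Phi\ge0$, and then $\Phi(0)=0$ by \eqref{krylov}.

Let $v,z\in X$, $A_0\in\rM(\nu_1,\nu_2)$ and $\epsilon>0$. The segment $\tau\mapsto v+\tau z$, $0\le\tau\le\epsilon$, with coefficient $A_0$, followed by any path starting at $v+\epsilon z$, is a path starting at $v$. Therefore
\begin{equation}\label{dpp}
\Phi(v+\epsilon z)\le\Phi(v)+\int_0^\epsilon\Big(K^p\|z-A_0:D^2(v+\tau z)\|_p^p-\|D^2(v+\tau z)\|_p^p\Big)\dd\tau.
\end{equation}
Taking $v=0$ and $\epsilon=1$ gives $\Phi(z)\lesssim\|z\|_X^p$.

Next, $\Phi$ is convex. To see this, fix $R$ and $A$, and let $G_\tau$ be convolution with the centered Gaussian density of covariance $2\int_0^\tau A(r)\dd r$. Then $\tau\mapsto G_\tau v$ is a path starting at $v$, and it solves $\partial_\tau V=A:D^2V$. So the paths starting at $v$ are exactly $V=V_0+G_\tau v$ with $V_0(0)=0$, and
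$$
\Phi(v)=\sup_{R,A,V_0}\int_0^R\Big(\|D^2V_0+D^2G_\tau v\|_p^p-K^p\|\partial_\tau V_0-A:D^2V_0\|_p^p\Big)\dd\tau.
$$
This is a supremum of convex functions of $v$.

\textbf{Step 2.} By Step 1, $\Phi$ satisfies the assumptions of Lemma \ref{convex}, and \eqref{dpp} gives
$$
\Phi'(v;z)\le K^p\|z-A_0:D^2v\|_p^p-\|D^2v\|_p^p.
$$
Let $g\in C_c^\infty((0,T);X)$ and $w:=I^\alpha g$. Choosing $v=w(t)$, $z=\kappa g(t)$ and $A_0=a(t)$, we find
$$
0\le\kappa\int_0^T\Phi'(w;g)\dd t=\int_0^T\Phi'(w;\kappa g)\dd t\le\int_0^T\Big(K^p\|\kappa g-\cL w\|_p^p-\|D^2w\|_p^p\Big)\dd t.
$$
By density, it follows that
\begin{equation}\label{smooth}
\|D^2w\|_{\bH^0_p}\le K\|\kappa g-\cL w\|_{\bH^0_p}\qquad\text{whenever }g\in L_p(0,T;X),\ w=I^\alpha g.
\end{equation}

\textbf{Step 3.} Let $u_\epsilon$ and $f_\epsilon$ be the mollifications in $x$ of $(1-\Delta)^{\gamma/2}u$ and $(1-\Delta)^{\gamma/2}f$. The coefficients do not depend on $x$, so $u_\epsilon=I^\alpha g_\epsilon$ with $g_\epsilon:=\kappa^{-1}(\cL u_\epsilon+f_\epsilon)\in L_p(0,T;X)$. By \eqref{smooth},
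$$
\|D^2u_\epsilon\|_{\bH^0_p}\le K\|f_\epsilon\|_{\bH^0_p}\le K\|f\|_{\bH^\gamma_p}.
$$
Letting $\epsilon\to0$ and using weak compactness in $L_p$ finishes the proof.
\end{proof}

\end{document}
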